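\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newcommand{\para}[1]{\par\medskip\refstepcounter{subsection}%
\noindent\textbf{\thesubsection\ #1}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Try}{\mathsf{Try}}

\title{Regular sets of rules\\ for cocompact lattices of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that certain cocompact lattices of higher rank have a convergent set of
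rewriting rules which is accepted by a finite state automaton. More precisely,
they are autostackable. The lattices lie in $O(2n,2)$ and $U(2n,2)$, and fill
infinitely many commensurability classes for each $n\ge2$. As far as we know, no
irreducible cocompact lattice in a real semisimple group of higher rank was
previously known to have even a regular set of normal forms.

Our normal forms come from writing the lattice as a finite union of double
cosets of two word-hyperbolic subgroups. No fellow traveller property is
available for them. In its place we use a convex function on the symmetric
space. The rules estimate the slopes of this function by computing and comparing
the normal forms of several nearby elements. They act on prefixes of words, and
they do not use the short-lex order.

We also answer a question of Epstein and Sanders, by giving a group with a
regular confluent set of short-lex rules whose minimal rules are not regular.
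\end{abstract}

\section*{Contents}
Here is a guide to the paper.

\noindent{\bf 1. Introduction.} We give the background, state the main theorem
in a concrete case, and say what it leaves open.

\noindent{\bf 2. Regular sets of rules in context.} We define the kinds of rule
which concern us and answer the question of Epstein and Sanders.

\noindent{\bf 3. Double cosets.} We describe the lattices and their normal forms.

\noindent{\bf 4. Height.} We introduce the function which forces reduction to
stop.

\noindent{\bf 5. Records.} We show that a bounded amount of information about
nearby normal forms determines the slopes of this function.

\noindent{\bf 6. Our set of rules.} We list the rules.

\noindent{\bf 7. Correctness of our rules.} We prove the main result,
Theorem~\ref{main}.

\noindent{\bf 8. Miscellaneous details.} We discuss the limits of the method.

\section{Introduction}

The Knuth--Bendix process often fails to terminate on groups which are otherwise
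well understood. Epstein and Sanders \cite{ES} proposed working directly with
the infinite set of rules, encoded as a finite state automaton. This raises the
question of which groups have a regular set of rules at all.

Brittenham, Hermiller and Holt \cite{BHH} later isolated a broad class of groups
whose word problem is solved by regular rules, which they called
\emph{autostackable}. It contains the groups with a finite convergent set of
rules and the short-lex automatic groups, and so all word-hyperbolic groups. It
also contains the fundamental groups of all closed $3$-manifolds \cite{BHS} and
Thompson's group $F$ \cite{CGHJS}. Membership is a real restriction. Bodart
\cite{Bodart} has found a finitely presented group with solvable word problem
which has no regular set of normal forms.

Closed locally symmetric spaces of higher rank are a natural test case. Their
fundamental groups are linear and act cocompactly on spaces of non-positive
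curvature. But non-positive curvature does not by itself provide the usual
automata, as the non-biautomatic lattices of Leary--Minasyan \cite{LM} and
Hughes--Valiunas \cite{HV} show. Nor can one look for normal forms which are
products of powers of finitely many elements, because the groups in question are
not boundedly generated \cite{CRRZ}. We know of no earlier regular set of normal
forms for any irreducible cocompact lattice in a real semisimple group of rank
at least two.

The following is a special case of Theorem~\ref{main}.

\begin{theorem}\label{special}
Let $n\ge2$. The group of matrices over $\Z[\sqrt2]$ which preserve the form
\[
x_1^2+\dots+x_{2n}^2-\sqrt2\,(x_{2n+1}^2+x_{2n+2}^2)
\]
is autostackable, and so is each of its subgroups of finite index.
\end{theorem}

These groups are cocompact lattices in $O(2n,2)$, and they have Kazhdan's
property~(T). The same result holds over other totally real fields, and for the
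corresponding Hermitian forms.

The proof starts from a classical fact: $U(n,1)$ acts transitively on
$O(2n,2)/O(2n,1)$ with compact stabilizer. Kulkarni \cite{Kulkarni} used this to
construct closed Lorentz manifolds of constant negative curvature; see also
\cite{Onishchik,Kobayashi}. For a suitable lattice $\Gamma$, it implies that
$\Gamma$ is a finite union of double cosets $HrL$, with $H$ and $L$
word-hyperbolic. Regular normal forms follow at once.

The work lies in finding rules. Given the normal form of $x$ and a generator
$a$, we have to produce the normal form of $xa$. As in Cannon's treatment of
almost convex groups \cite{Cannon} and in \cite{BHH}, we retreat from $x$, cross
over at a lower level, and climb to $xa$. In an automatic group a multiplier
automaton says where to start climbing. Here we have no such automaton, and we
have to search for the starting point. The search may visit only elements lower
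than $x$, since otherwise it need not end. The main new step
(Section~\ref{records}) shows how a finite state automaton can tell which
elements are lower.

We fall short of the setting of \cite{ES} in two ways. Our rules are applied
only to prefixes, and they are not short-lex reducing. We also do not settle the
question, raised in \cite{ES}, of whether confluence of a regular set of
short-lex rules for a group is decidable. A different question from that paper
is answered in Proposition~\ref{question}.

\section{Regular sets of rules in context}

Let $A$ be a finite alphabet with a map $A\to\Gamma$ whose image generates the
group $\Gamma$ as a monoid. Different letters may have the same image. We write
$\bar w$ for the element represented by $w\in A^*$, $|w|$ for the length of $w$,
and $\epsilon$ for the empty word. A set of pairs of words is \emph{regular} if
it is accepted by a finite state automaton which reads the two words in step,
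the shorter being padded at its end.

\begin{definition}\label{rules}
A \emph{rule} is a pair of words $(u,v)$ with $\bar u=\bar v$. As a
\emph{subword rule} it allows the reductions $xuy\to xvy$. As a \emph{prefix
rule} it allows only the reductions $uy\to vy$. A set of rules of either kind is
\emph{convergent} if there is no infinite chain of reductions and each element
of $\Gamma$ is represented by exactly one irreducible word. It is \emph{bounded}
if each rule has the form $(wp,wq)$, where $|p|$ and $|q|$ are bounded
independently of the rule.
\end{definition}

By \cite[Theorem 5.3]{BHH}, a group is autostackable if and only if it has a
regular bounded convergent set of prefix rules. The reader may take this as the
definition.

\para{Standard facts.}\label{facts}
We use the following two results.
\begin{enumerate}
\item Let $H$ be word-hyperbolic, with a finite ordered generating set closed
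under inversion. Then the short-lex normal forms give an automatic structure
\cite[Corollary 2.5.2 and Theorem 3.4.5]{WPiG}. They form a regular language.
For each generator $a$, the set of pairs $(w,w')$ of normal forms with
$\bar w\bar a=\bar w'$ is regular. There is a constant $\delta$ such that, for
any such pair, prefixes of $w$ and $w'$ of equal length represent elements at
distance at most $\delta$.
\item A group with an autostackable subgroup of finite index is autostackable
\cite{BHJ}.
\end{enumerate}

\para{A question of Epstein and Sanders.}
Fix an order on $A$. A rule $(u,v)$ is \emph{minimal} if $v$ and all proper
subwords of $u$ are in short-lex normal form, but $u$ is not. The procedure of
\cite{ES} finds the minimal rules when they form a regular set. Its authors ask
in \cite[Section 2]{ES} whether this must be so whenever some regular set of
short-lex reducing subword rules is convergent. The answer is no. The example is
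not needed in later sections.

\begin{proposition}\label{question}
Let
\[
\Gamma=\langle a,b,x,s\mid ab=ba,\ s^2=1,\ sas=b,\ sx=xs\rangle,
\]
with the order $a<a^{-1}<b<b^{-1}<s<x<x^{-1}$. Then $\Gamma$ has a regular
convergent set of short-lex reducing subword rules, but its set of minimal rules
is not regular.
\end{proposition}

\begin{proof}
The group is $(\Z^2*\Z)\rtimes\langle s\rangle$. Let
$B=\{a^{\pm1},b^{\pm1}\}$, and let $\sigma$ interchange $a$ and $b$ in words
over $B$. We take the rules which cancel a letter against its inverse, including
$(ss,\epsilon)$, together with
\[
(b^{e}a^{e'},a^{e'}b^{e}),\qquad (sc,\sigma(c)s),\qquad
(x^{e}us,\;sx^{e}\sigma(u)),
\]
where $e,e'\in\{1,-1\}$, $c\in B$ and $u\in B^*$. These are short-lex reducing,
and they form a regular set.

The irreducible words without $s$ are the usual normal forms for $\Z^2*\Z$. In
any other irreducible word, $s$ is not preceded by any $x^{\pm1}$, and is either
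the last letter or is followed immediately by $x^{\pm1}$. So the word is
$a^ib^jsw$, where $w$ is a normal form for $\Z^2*\Z$ which is empty or starts
with $x^{\pm1}$. These words represent distinct elements. Hence the rules are
convergent, and the irreducibles are the short-lex normal forms.

It follows that $(xa^ib^js,\,sxa^jb^i)$ is a minimal rule for all $i,j\ge0$.
When $i=j$, this pair contains $i-1$ consecutive symbols $(a,a)$. If the minimal
rules were regular, pumping would show that $(xa^{i+p}b^is,\,sxa^{i+p}b^i)$ is a
rule for some $i$ and some $p>0$. But its two sides represent different
elements.
\end{proof}

\section{Double cosets}

\para{The Lie groups.}\label{setting}
Let $(\F,\D)$ be $(\R,\C)$ or $(\C,\mathbb H)$, where $\mathbb H$ denotes the
quaternions. Fix $n\ge2$, and let $V=\D^{n+1}$, with scalars acting on the right.
We give $V$ its Euclidean norm $\|\cdot\|$ and the Hermitian form
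\[
\langle x,y\rangle=\bar x_1y_1+\dots+\bar x_ny_n-\bar x_{n+1}y_{n+1}.
\]
(In this formula the bar denotes conjugation.) Write $\D=\F\oplus\iota\F$, where
$\iota$ is $i\in\C$ or $j\in\mathbb H$. Then
\[
\langle x,y\rangle=b(x,y)+\iota\,\omega(x,y)
\]
with $b$ and $\omega$ taking values in $\F$. Over $\F$, the form $b$ is
symmetric or Hermitian of signature $(2n,2)$, and $\omega$ is bilinear and
alternating.

Let $v=(0,\dots,0,1)$. Let $G$ be the group of $\F$-linear isometries of $b$,
let $U$ be the subgroup of $\D$-linear isometries of $\langle\cdot,\cdot\rangle$,
and let $G_v$ be the stabilizer of $v$ in $G$. Thus $(G,U,G_v)$ is
\[
(O(2n,2),\,U(n,1),\,O(2n,1))\quad\text{or}\quad(U(2n,2),\,Sp(n,1),\,U(2n,1)).
\]
The group $G$ preserves the quadric
$\Sigma=\{x\in V:\langle x,x\rangle=-1\}$. By Witt's theorem $U$ is already
transitive on $\Sigma$. Its point stabilizers are compact.

\begin{definition}
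A cocompact lattice $\Gamma<G$ is \emph{admissible} if $L=\Gamma\cap U$ is
cocompact in $U$ and $H=\Gamma\cap G_v$ is cocompact in $G_v$.
\end{definition}

Any subgroup of $G$ commensurable with an admissible lattice is admissible.

\para{Examples.}\label{examples}
Let $E\ne\Q$ be a totally real number field contained in $\R$, with ring of
integers $\mathcal O$. Choose $\theta\in\mathcal O$ which is positive, but is
negative under every other embedding of $E$. Let $\Gamma$ be the group of
matrices over $\mathcal O$ (if $\F=\R$) or $\mathcal O[i]$ (if $\F=\C$) which
preserve
\[
|x_1|^2+\dots+|x_{2n}|^2-\theta\,(|x_{2n+1}|^2+|x_{2n+2}|^2).
\]
Combining the coordinates in pairs and rescaling the last pair puts us in the
situation of \ref{setting}. Each of $G$, $U$ and $G_v$ is the group of real
points of a group defined over $E$ which is compact at all the other real
places. The integer points of such a group form a cocompact lattice
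\cite[\S5.5]{Morris}. So $\Gamma$ is admissible. The field $E$ is the adjoint
trace field of $\Gamma$, which is a commensurability invariant. We therefore
obtain infinitely many commensurability classes in each $G$.

\medskip
From now until Theorem~\ref{main}, $\Gamma$ is admissible and torsion-free. The
group $L$ acts properly and cocompactly on hyperbolic $n$-space over $\D$, and
$H$ does so on hyperbolic $2n$-space over $\F$. So both are word-hyperbolic.

\begin{lemma}\label{cosets}
There are $r_1=1,r_2,\dots,r_m\in\Gamma$ such that each $g\in\Gamma$ can be
written uniquely as $g=hr_il$, with $h\in H$, $1\le i\le m$ and $l\in L$.
\end{lemma}

\begin{proof}
Choose a compact set $C_v$ with $G_v=C_vH$. Any compact subset of $\Sigma$ is
contained in $Cv$ for some compact $C\subset U$. If $\gamma\in\Gamma$ and
$\gamma v\in Cv$, then $\gamma\in CC_vH$. As $\Gamma$ is discrete, this leaves
finitely many possibilities for $\gamma H$. So $\Gamma v$ meets each compact
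subset of $\Sigma$ in a finite set.

Since $L$ is cocompact in $U$, some compact subset of $\Sigma$ meets every
$L$-orbit. Hence $L$ has finitely many orbits on $\Gamma v$. It acts freely,
because its stabilizers are finite and $\Gamma$ is torsion-free. Choose orbit
representatives $r_i^{-1}v$, with $r_1=1$. Given $g$, there are unique $i$ and
$l$ with $g^{-1}v=l^{-1}r_i^{-1}v$, and this equation says that $g\in Hr_il$.
\end{proof}

\para{Normal forms.}
Choose disjoint finite ordered alphabets $A_H$ and $A_L$, closed under inversion
and generating $H$ and $L$. Let $N_H$ and $N_L$ be the languages of short-lex
normal forms. We treat $r_2,\dots,r_m$ as further letters and put
\[
N=N_H\,\{\epsilon,r_2,\dots,r_m\}\,N_L .
\]
This language is regular and is closed under taking subwords. By
Lemma~\ref{cosets} it contains exactly one representative $\nf(g)$ of each
$g\in\Gamma$. We define $\dep(g)$ to be the number of letters of $\nf(g)$ which
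lie in $A_L$.

\section{Height}

For $g\in\Gamma$ put
\[
u(g)=g^{-1}v,\qquad f(g)=\log\|u(g)\|\ge0 .
\]
We call $f(g)$ the \emph{height} of $g$. Since $u(gz)=z^{-1}u(g)$, for each
fixed $z$ the difference $f(gz)-f(g)$ is bounded independently of $g$.

Let $P_\F$ and $P_\D$ be the spaces of $\F$-lines and $\D$-lines in $V$. Both
are compact, and we fix a metric on each.

\begin{lemma}\label{height}
\leavevmode
\begin{enumerate}
\item There is a $\lambda\ge1$ such that
$\lambda^{-1}\dep(g)-\lambda\le f(g)\le\lambda\dep(g)+\lambda$ for all $g$.
\item For each $M$ there is a $k$ with the following property. If $\nf(g)$ ends
with $s\in A_L^k$, then $f(g\bar s^{-1})\le f(g)-M$.
\item For each $\varepsilon>0$ there is a $j$ with the following property. If
$\nf(g)$ ends with $s\in A_L^j$, then $u(g)\D$ is within $\varepsilon$ of
$(\bar s^{-1}v)\D$ in $P_\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
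The negative lines in $P_\D$ form the hyperbolic space $Y$ on which $L$ acts.
The closure of $Y$ in $P_\D$ is its Gromov compactification. Put $o=v\D$, and
normalize the metric by $\cosh d(o,x\D)=|x_{n+1}|$ for $x\in\Sigma$. Then
$\|x\|^2=\cosh 2d(o,x\D)$.

Let $g=hr_il$. The point $u(g)\D=l^{-1}(r_i^{-1}v)\D$ is at bounded distance
from $l^{-1}o$. Therefore
\begin{equation}\label{distance}
f(g)=d(o,lo)+O(1).
\end{equation}
Here and below, the implied constants do not depend on $g$ or $s$. The orbit map
$L\to Y$ is a quasi-isometry, so (1) follows.

Suppose $\nf(g)$ ends with $s\in A_L^*$. The short-lex word for $l$ traces out a
quasigeodesic in $Y$ with uniform constants. By the stability of quasigeodesics
\cite[III.H.1.7]{BH}, $l\bar s^{-1}o$ is at bounded distance from the segment
$[o,lo]$. So
\[
d(o,lo)=d(o,l\bar s^{-1}o)+d(o,\bar so)+O(1).
\]
Now $d(o,\bar so)$ tends to infinity with $|s|$. Applying \eqref{distance} to
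$g$ and to $g\bar s^{-1}$ gives (2).

Translating by $l^{-1}$, we see that $\bar s^{-1}o$ is at bounded distance from
$[o,l^{-1}o]$. So the Gromov product at $o$ of $\bar s^{-1}o$ and $u(g)\D$ is at
least $d(o,\bar so)-O(1)$. Points with a large Gromov product are close in the
compactification, and this proves (3).
\end{proof}

The next lemma lets us travel between two low elements without climbing much.
It is important that the route depends only on their difference.

\begin{lemma}\label{routes}
There are a finite alphabet $S_0$ generating $\Gamma$, a constant $C_0$, and for
each $z\in\Gamma$ a word $c(z)\in S_0^*$ representing $z$, such that
\[
f(g\bar p)\le\max\{f(g),f(gz)\}+C_0
\]
for every $g\in\Gamma$ and every prefix $p$ of $c(z)$.
\end{lemma}

\begin{proof}
Let $K$ be the subgroup of $G$ preserving $\|\cdot\|$. Then $X=G/K$ is the
symmetric space of $G$, and $F(gK)=\log\|g^{-1}v\|$ is a well-defined function
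on $X$. Each geodesic in $X$ has the form $\tau\mapsto g\exp(\tau\xi)K$, with
$\xi$ self-adjoint. If $\xi$ has eigenvalues $\mu_i$, then along this geodesic
\[
F=\tfrac12\log\sum_i\alpha_ie^{-2\tau\mu_i}
\]
for constants $\alpha_i\ge0$. Hence $F$ is convex and Lipschitz.

Choose $R$ so that every point of $X$ is within $R$ of the $\Gamma$-orbit of the
base point $K$. Let $S_0$ consist of the elements of $\Gamma$ which move this
point by at most $2R+1$. Divide the segment $[K,zK]$ into pieces of length at
most $1$, and replace the interior division points by orbit points at distance
at most $R$. This gives a word $c(z)$. For each prefix $p$ and each $g$, the
point $g\bar pK$ is within $R$ of $[gK,gzK]$. The result follows from the two
properties of $F$.
\end{proof}

\section{Records}\label{records}

To compare the heights of elements near $g$, we need to know the $\F$-line
through $u(g)$. By Lemma~\ref{height}(3), the last few letters of $\nf(g)$
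approximately locate the $\D$-line through $u(g)$. This is not enough. When
$\D=\C$, for example, it tells us nothing about the phase of $u(g)$, and
elements outside $U$ are sensitive to the phase. We recover what is missing by
looking at several neighbours of $g$.

\begin{lemma}\label{phase}
There is a finite set $T=\{t_1=1,t_2,\dots,t_e\}\subset\Gamma$ such that the map
\[
P_\F\to(P_\D)^e,\qquad u\F\mapsto\bigl((t_1^{-1}u)\D,\dots,(t_e^{-1}u)\D\bigr)
\]
is injective.
\end{lemma}

\begin{proof}
Let $\Omega$ be the $\F$-vector space of alternating bilinear forms on $V$. It
is irreducible under the identity component of $O(2n,2)$, being the adjoint
representation of a simple Lie algebra; here we use $n\ge2$. In the other case
it is irreducible under $SU(2n,2)$, being the second exterior power of the dual
of the standard representation. By the Borel density theorem
\cite[\S4.5]{Morris}, $\Omega$ has no proper non-zero $\Gamma$-invariant
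$\F$-subspace. (In the unitary case we apply the theorem to the lattice
$(\Gamma\cdot U(1))\cap SU(2n,2)$, noting that scalars preserve all complex
subspaces.) So we can choose a finite set $T$ containing $1$ such that the forms
\[
\omega_t(x,y)=\omega(t^{-1}x,t^{-1}y)\qquad(t\in T)
\]
span $\Omega$.

Let $u\ne0$. The line $(t^{-1}u)\D$ determines its orthogonal complement with
respect to $\langle\cdot,\cdot\rangle$. It therefore determines the image of
this complement under $t$, which is
\[
W_t=\{y\in V: b(u,y)=0\text{ and }\omega_t(u,y)=0\}.
\]
Each $W_t$ has dimension $2n$ over $\F$, and so is a hyperplane in
$u^\perp=\{y:b(u,y)=0\}$.

Suppose all the $W_t$ are equal to one subspace $W$. Then $\varphi(u,y)=0$ for
all $\varphi\in\Omega$ and all $y\in W$. This forces $W\subset u\F$, which is
impossible. So two of the $W_t$ differ, and their sum is $u^\perp$. Finally,
$u^\perp$ determines $u\F$.
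\end{proof}

\begin{definition}
Suppose that $\dep(gt_i)\ge j$ for $1\le i\le e$. The \emph{$j$-record} of $g$
is the tuple $(\sigma_1,\dots,\sigma_e)$, where $\sigma_i\in A_L^j$ consists of
the last $j$ letters of $\nf(gt_i)$.
\end{definition}

\begin{proposition}\label{slopes}
For each finite $Z\subset\Gamma$ there is a $j$ such that, if $g$ and $g'$ have
the same $j$-record, then
\[
\bigl|\,(f(gz)-f(g))-(f(g'z)-f(g'))\,\bigr|\le\tfrac12\qquad\text{for all }z\in Z.
\]
\end{proposition}

\begin{proof}
We have $u(gt_i)=t_i^{-1}u(g)$. By Lemma~\ref{height}(3), if $j$ is large then
$u(g)\F$ and $u(g')\F$ have images under the map of Lemma~\ref{phase} which are
as close as we like. This map is a continuous injection of a compact space, so
its inverse is uniformly continuous on its image. Hence we can make $u(g)\F$ and
$u(g')\F$ as close as we like. Now $f(gz)-f(g)$ is the value at $u(g)\F$ of the
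continuous function $u\F\mapsto\log(\|z^{-1}u\|/\|u\|)$ on $P_\F$.
\end{proof}

\section{Our set of rules}

\para{Choice of constants.}\label{constants}
Let $S$ be the disjoint union of $A_H$, $\{r_2,\dots,r_m\}$, $A_L$ and $S_0$. We
make the following choices, in this order.
\begin{enumerate}
\item Choose $C_1$ with $|f(gz)-f(g)|\le C_1$ whenever $z\in T$ or $z$ is
represented by a letter of $S$. Put $M=C_0+C_1+2$.
\item Choose $k$ for this $M$, using Lemma~\ref{height}(2).
\item Let $Z_0=\{\bar s\bar a:s\in A_L^k,\ a\in S\}$ and
$Z=Z_0\cup\{z\bar s^{-1}:z\in Z_0,\ s\in A_L^k\}$. Choose $j$ for this $Z$,
using Proposition~\ref{slopes}. From now on, ``record'' means ``$j$-record''.
\item Choose $B\ge k$ so that, if $\dep(x)>B$, then $\dep(x\bar a)\ge k$ for all
$a\in S$, and $\dep(x\bar s^{-1}t)\ge j$ for all $s\in A_L^k$ and $t\in T$. This
is possible by Lemma~\ref{height}(1).
\end{enumerate}

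\begin{definition}
Let $z\in Z_0$ and $\sigma\in(A_L^j)^e$. A word $s\in A_L^k$ is a
\emph{candidate} for $(z,\sigma)$ if there is some $g'\in\Gamma$ with record
$\sigma$ such that $\nf(g'z)$ ends with $s$. For each $(z,\sigma)$ we list the
candidates once and for all as $s_1,\dots,s_p$, where $p\ge0$.
\end{definition}

A candidate need not be the true ending of the normal form we are looking for.
The point is that it is always safe to try it.

\begin{lemma}\label{safe}
If $g$ has record $\sigma$ and $s$ is a candidate for $(z,\sigma)$, then
\[
f(gz\bar s^{-1})\le f(gz)-M+1.
\]
\end{lemma}

\begin{proof}
Take $g'$ as in the definition. By the choice of $k$, we have
$f(g'z\bar s^{-1})\le f(g'z)-M$. Now apply Proposition~\ref{slopes} to the two
elements $z$ and $z\bar s^{-1}$ of $Z$.
\end{proof}

\para{Tasks.}
Our alphabet $A$ consists of $S$ and finitely many extra letters, which we call
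\emph{tasks}. A task stores the state of an unfinished search. The group element
which it represents is the displacement still to be made. There are two kinds.
\begin{itemize}
\item For $z\in Z_0$, $1\le i\le e$ and $\sigma_1,\dots,\sigma_{i-1}\in A_L^j$,
there is a task $\Read[z;\sigma_1,\dots,\sigma_{i-1}]$ representing $t_i^{-1}z$.
\item For each candidate $s_i$ for $(z,\sigma)$, there is a task
$\Try[z;\sigma;i]$ representing $\bar s_i$.
\end{itemize}

\para{The rules.}\label{list}
We give exactly one prefix rule with left-hand side $wa$ for each $w\in N$ and
$a\in A$ with $wa\notin N$. First suppose $a\in S$.

\begin{itemize}
\item[(R1)] \emph{$w\in N_H$ and $a\in A_H$.} Let $w'=\nf(\bar w\bar a)$, and
let $\delta$ be as in \ref{facts}. If $|w|\le\delta+1$, the rule is $wa\to w'$.
Otherwise write $w=w_0s$ and $w'=w_0's'$, with $|s|=\delta+1$ and
$|w_0'|=|w_0|$. Let $d\in N_H$ represent $\bar w_0^{-1}\bar w_0'$, so that
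$|d|\le\delta$. The rule is
\[
w_0sa\to w_0ds'.
\]

\item[(R2)] \emph{$\dep(\bar w)\le B$, and {\rm(R1)} does not apply.} Write
$w=w_0\tau$, where $w_0$ is the longest prefix of $w$ in $N_H$. The rule is
\[
w_0\tau a\to w_0\nf(\bar\tau\bar a).
\]

\item[(R3)] \emph{$\dep(\bar w)>B$.} Write $w=w_0s$ with $s\in A_L^k$, and put
$z=\bar s\bar a$. The rule is
\[
w_0sa\to w_0\,\Read[z;\,].
\]
\end{itemize}
Now suppose $a$ is a task.
\begin{itemize}
\item[(R4)] \emph{$a=\Read[z;\sigma_1,\dots,\sigma_{i-1}]$, and $w$ ends with a
word $\sigma_i\in A_L^j$.} If $i<e$, the rule is
\[
wa\to w\,c(t_i^{-1}t_{i+1})\,\Read[z;\sigma_1,\dots,\sigma_i].
\]
If $i=e$, put $\sigma=(\sigma_1,\dots,\sigma_e)$. Provided $(z,\sigma)$ has a
candidate, the rule is
\[
wa\to w\,c(t_e^{-1}z\bar s_1^{-1})\,\Try[z;\sigma;1].
\]

\item[(R5)] \emph{$a=\Try[z;\sigma;i]$.} If $ws_i\in N$, the rule is
$wa\to ws_i$. If $ws_i\notin N$ and $i<p$, the rule is
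\[
wa\to w\,c(\bar s_i\bar s_{i+1}^{-1})\,\Try[z;\sigma;i+1].
\]

\item[(R6)] \emph{No rule has been given for $wa$ in {\rm(R4)} or {\rm(R5)}.}
The rule is $wa\to w\,c(\bar a)$.
\end{itemize}

In each case the two sides represent the same element of $\Gamma$. The rules
(R6) are needed only because a word given to us may contain a task in a place
where no search would have put it.

\section{Correctness of our rules}

\begin{lemma}\label{regular}
The set of rules in \ref{list} is regular and bounded.
\end{lemma}

\begin{proof}
It is enough to write the set as a finite union of sets of the form
$\{(yq,yq'):y\in\mathcal Y\}$, where $q$ and $q'$ are fixed words and
$\mathcal Y$ is a regular language.

In (R1) there are finitely many possibilities for $(s,d,s')$. An automaton
reading the pair $(w,w')$ can keep track of the difference between the two
prefixes read so far, since this has length at most $\delta$. It can also
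remember a bounded number of recent letters and differences. So the pairs
$(w,w')$ which give a specified $(s,d,s')$ form a regular set, and so do their
first coordinates.

In (R2) there are finitely many possibilities for $\tau$. In (R3)--(R6) the
choice of rule depends on a bounded suffix of $w$, on whether $\dep(\bar w)>B$,
and on whether $ws\in N$ for certain $s\in A_L^k$. All these conditions on $w$
are regular, and only finitely many words $c(\cdot)$ occur.
\end{proof}

Since $N$ is closed under taking prefixes, a word outside $N$ has exactly one
prefix $wa$ with $w\in N$ and $wa\notin N$. So the irreducible words are those
in $N$, and every other word has exactly one elementary reduction. Note also
that if $y$ reduces to $y'$, then $yq$ reduces to $y'q$ for every word $q$.

We call a pair $(x,a)\in\Gamma\times A$ \emph{good} if $\nf(x)a$ reduces to a
word in $N$, which is then necessarily $\nf(x\bar a)$. We allow a reduction with
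no steps, so the pair is good if $\nf(x)a\in N$. We will repeatedly use the
following observation. Let $q=a_1\cdots a_\ell$, and suppose that
$(x\bar a_1\cdots\bar a_{i-1},\,a_i)$ is good for each $i$. Then $\nf(x)q$
reduces to $\nf(x\bar q)$.

\begin{lemma}\label{shallow}
If $\dep(x)\le B$ and $a\in S$, then $(x,a)$ is good.
\end{lemma}

\begin{proof}
First let $x\in H$ and $a\in A_H$. We use induction on the length of $w=\nf(x)$.
There is nothing to prove if $wa\in N$ or $|w|\le\delta+1$. Otherwise (R1)
reduces $wa$ to $w_0ds'$. Each prefix of $w_0d$ has length at most
$|w_0|+\delta<|w|$. By induction $w_0d$ reduces to $w_0'$, and so $w_0ds'$
reduces to $w_0's'=w'\in N$.

In the remaining cases, if $\nf(x)a\notin N$ then (R2) reduces it to
$w_0w_1\tau'$. Here $w_0,w_1\in N_H$ and
$\tau'\in\{\epsilon,r_2,\dots,r_m\}N_L$. By the first part, $w_0w_1$ reduces to
a word in $N_H$. Appending $\tau'$ to this gives a word in $N$.
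\end{proof}

\begin{proposition}\label{deep}
For every $x\in\Gamma$ and $a\in S$, the pair $(x,a)$ is good.
\end{proposition}

\begin{proof}
We use induction on the integer part of $f(x)$. By Lemma~\ref{shallow}, we may
assume that $\dep(x)>B$ and $\nf(x)a\notin N$. We say that $g\in\Gamma$ is
\emph{low} if
\[
f(g)\le f(x)-C_0-1=f(x)-M+C_1+1.
\]
If $g$ and $g'$ are both low, then by Lemma~\ref{routes} every element on the
route $c(g^{-1}g')$ from $g$ to $g'$ has height at most $f(x)-1$. The induction
hypothesis therefore gives
\begin{equation}\label{move}
\nf(g)\,c(g^{-1}g')\ \text{ reduces to }\ \nf(g')\qquad(g,g'\text{ low}).
\end{equation}

Let $s$ consist of the last $k$ letters of $\nf(x)$. Put $x_0=x\bar s^{-1}$,
$z=\bar s\bar a$ and $y=x\bar a=x_0z$. By (R3), $\nf(x)a$ reduces to
$\nf(x_0)\Read[z;\,]$.

\emph{Reading the record.} By the choice of $k$, we have $f(x_0)\le f(x)-M$. So
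each $x_0t_i$ is low. By the choice of $B$, the record
$\sigma=(\sigma_1,\dots,\sigma_e)$ of $x_0$ is defined. Using (R4) and
\eqref{move} alternately, we pass through the words
\[
\nf(x_0t_i)\,\Read[z;\sigma_1,\dots,\sigma_{i-1}]\qquad(i=1,\dots,e).
\]

\emph{Trying the candidates.} Let $s_1,\dots,s_p$ be the candidates for
$(z,\sigma)$. By the choice of $B$, we have $\dep(y)\ge k$. The last $k$ letters
of $\nf(y)$ form a candidate, as we see by taking $g'=x_0$ in the definition.
Let this candidate be $s_\nu$. By Lemma~\ref{safe}, for every $i$,
\[
f(y\bar s_i^{-1})\le f(y)-M+1\le f(x)+C_1-M+1.
\]
So every $y\bar s_i^{-1}$ is low. One more use of (R4) and \eqref{move} brings
us to $\nf(y\bar s_1^{-1})\Try[z;\sigma;1]$. Using (R5) and \eqref{move}
alternately, we then pass through the words
\[
\nf(y\bar s_i^{-1})\,\Try[z;\sigma;i]\qquad(i=1,2,\dots)
\]
until we reach an $i$ for which $\nf(y\bar s_i^{-1})s_i\in N$. This happens at
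or before $i=\nu$, because $\nf(y\bar s_\nu^{-1})s_\nu=\nf(y)$. At that point
(R5) produces a word in $N$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$, and let $\Gamma$ be an admissible lattice in $O(2n,2)$ or
$U(2n,2)$. Then $\Gamma$ is autostackable. If $\Gamma$ is torsion-free, the
prefix rules of \ref{list} are regular, bounded and convergent, and their
irreducible words are quasigeodesics with uniform constants.
\end{theorem}

\begin{proof}
Suppose first that $\Gamma$ is torsion-free. Order the tasks by putting the
$\Read$ tasks first, in order of the length of their partial record, and then
the $\Try$ tasks, in order of their index. Each of (R4)--(R6) replaces a task by
a word over $S$ followed by at most one later task. By Proposition~\ref{deep}
and descending induction on this order, $(x,a)$ is good for every $x\in\Gamma$
and every $a\in A$.

It follows that every word over $A$ reduces to a word in $N$. A word has at most
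one elementary reduction, so there is no infinite chain of reductions. Since $N$
contains exactly one representative of each element, the rules are convergent.
They are regular and bounded by Lemma~\ref{regular}.

Let $g=hr_il$, and let $|g|$ denote its word length in $\Gamma$. We have
$f(g)\le C_1|g|$, so by Lemma~\ref{height}(1) the length of $l$ in $L$ is at
most linear in $|g|$. Hence so is the length of $h=gl^{-1}r_i^{-1}$ in $\Gamma$.
The subgroup $H$ is undistorted in $\Gamma$, since it acts cocompactly on a
totally geodesic subspace of $X$. Therefore $|\nf(g)|$ is at most linear in
$|g|$. As $N$ is closed under taking subwords, its words are quasigeodesics with
uniform constants.

In general, Selberg's lemma gives a torsion-free subgroup of finite index in
$\Gamma$. This subgroup is admissible, and so $\Gamma$ is autostackable by
\ref{facts}(2).
\end{proof}

Theorem~\ref{special} is the case $E=\Q(\sqrt2)$, $\theta=\sqrt2$ of the
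examples in \ref{examples}.

\section{Miscellaneous details}

\para{Why prefix rules?}
The height of an element is measured from the subgroup $H$, where the word
begins. If we applied one of our rules in the middle of a word, it would
decrease a height measured from some coset of $H$, and could increase the one
which we are trying to control. We do not know whether these lattices have a
regular convergent set of subword rules.

\para{Other lattices.}
The normal forms depend on having a subgroup of rank one which is transitive on
$G/G_v$, where $G_v$ also has rank one. The method therefore says nothing about
cocompact lattices in $SL(3,\R)$, or about lattices in $O(2n,2)$ which are not
admissible. We do not know whether those groups have regular sets of normal
forms.

\para{Efficiency.}
The search in Proposition~\ref{deep} makes many recursive calls, and we make no
claim that reduction is fast. In practice one would solve the word problem in
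these groups by multiplying matrices. What Theorem~\ref{main} shows is that an
automaton with finitely many states can direct the whole computation, although
the flats of the symmetric space are two-dimensional and the lattice is
irreducible.

\end{document}
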